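\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\D{\mathcal{D}}
\def\dd{\mathsf{d}}
\def\eps{\varepsilon}

\title{Reputation games with many hidden types and frequent actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:}
We study reputation games in which a long-run player, who is either strategic or a commitment type, controls the drift of a Brownian signal. Faingold and Sannikov (2011) gave conditions under which the equilibrium is unique when there is one commitment type. Their work leaves open what happens with several types, and whether their equilibrium describes discrete time games with short periods. First, we show that their theorem does not extend to two types. We then give a condition under which, for an arbitrary family of commitment types, an equilibrium exists and is unique. For quadratic effort costs it holds at every discount rate, provided that the bounds on effort are wide enough. Second, we prove that discrete time equilibrium payoffs converge to the continuous time payoff, both under the conditions of Faingold and Sannikov and under ours. The proofs use a weak formulation, in which two equilibria can be compared along the same signal path.

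\section{Introduction}\label{sec:intro}
A long-run player faces a population of myopic small players, who observe only the signal
\begin{align*}
X_t=\int_0^t a_s\,ds+Z_t ,
\end{align*}
where $(a_t)$ is the action of the long-run player and $(Z_t)$ is a $d$-dimensional Brownian motion. With probability $p\in(0,1)$ the long-run player is \emph{normal} and chooses her actions strategically. Otherwise she is a \emph{commitment type} $\theta$, drawn from a distribution $\pi$, and follows a prescribed strategy $(a^\theta_t)$. The small players respond to their forecast $\rho_t$, which is the conditional distribution of the current action. The reward of the normal type is
\begin{align*}
\E\left[\int_0^\infty e^{-rt}g(a_t,\rho_t)\,dt\right],\qquad r>0 .
\end{align*}
For example, a firm chooses a costly quality $a_t$, and customers who see a noisy record of past quality pay a price $F(\bar\rho_t)$ that depends on the mean $\bar\rho_t$ of their forecast.

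With one commitment type the belief is one-dimensional, and Faingold and Sannikov \cite{FS} determine the equilibrium from an ordinary differential equation. With several types the belief is a degenerate multidimensional diffusion. In discrete time, equilibria need not be unique or Markov even with one type. We treat the two formulations in turn.

\begin{itemize}
\item \textbf{Continuous time formulation}: There is a game with a continuum of equilibrium payoffs and two commitment types, each of which alone satisfies the conditions of \cite{FS} (Proposition \ref{prop:ex}). Under a monotonicity condition there is exactly one equilibrium for any family of types, which may be infinite and history dependent (Theorem \ref{thm:main}). The condition holds for an impatient player, for types that are better than the normal type, and for quadratic costs (Theorem \ref{thm:prim}).

\item \textbf{Discrete time formulation}: In the general one-type model of \cite{FS}, and under their conditions, all pure strategy equilibrium payoffs converge to the continuous time payoff as the period length vanishes. Mixed and private strategies are covered under a convexity assumption (Theorem \ref{thm:FS}). With many stationary types, all equilibrium payoffs converge under our condition (Theorem \ref{thm:many}).
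\end{itemize}
Section \ref{sec:lit} discusses earlier work and Section \ref{sec:filter} explains the idea. The two formulations are studied in Sections \ref{sec:cont} and \ref{sec:disc}. Three proofs are placed in appendices.

\subsection{Previous literature and contribution}\label{sec:lit}
The closest work is \cite{FS}. Its uniqueness theorem, recalled in Section \ref{sec:FS}, concerns one stationary commitment type. For several types, \cite{FS} gives a recursive description of equilibria and a result on the long-run disappearance of reputation, but no existence or uniqueness theorem. The later uniqueness results in \cite{Bohren,EGMSW} also rely on a one-dimensional state, and \cite{DK} treats a discrete time chain-store game with one commitment type. In an insider trading model with finitely many types, \cite{QZ} obtains uniqueness on short horizons from a forward-backward equation.

The payoff bounds of \cite{FL92} allow many types, and \cite{Faingold} makes them uniform in the period length. They concern a patient player and do not identify the payoff at a fixed discount rate. Frequent actions under complete information are studied in \cite{FL07,SS}. We know of no earlier proof that the equilibrium payoff of \cite{FS} is the limit of discrete time equilibrium payoffs.

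Our method comes from the controller-stopper game of Bodnariu and Lindensj\"o \cite{BL}, whose weak formulation follows \cite{EK}. There the signal is a fixed Brownian motion, the belief is a fixed functional of it, and a deviation changes only the measure. Incentives are then governed by the derivative of the value with respect to the log-odds of the type. We use this formulation to place two different equilibria, one of which may belong to a discrete time game, on the same signal path. We then choose the measure so as to enlarge the gap between them. This bounds the derivative in the log-odds without any differential equation for the value.

Several other ingredients are borrowed. That continuation values escape unless their volatility is tangent to the value function is the central argument of \cite{FS}. Lemma \ref{lem:point} adapts the doubling of variables in \cite{CIL}, and Lemma \ref{lem:energy} is an energy estimate in the spirit of \cite{HP}. The pasting of local solutions follows \cite{MWZZ,FI}. That only the linear part of a continuation value gives incentives over short periods is known from \cite{SS}.

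\subsection{The underlying filtering arguments}\label{sec:filter}
This section is informal. Let $m_t$ be the expected current action given that the player is some commitment type. It is a function of the signal path and does not depend on the equilibrium. Hence, however many types there are, the only endogenous state variable is the log-odds $z_t$ of the normal type, whose volatility is $a_t-m_t$.

If the continuation value is $v(t,X,z)$, its sensitivity to the signal is $\beta=v_X+v_z(a-m)$, and the action maximizes $g+\beta\cdot a$. When $v_z>0$, the player gains from being recognized as normal, as she does in \cite{BL}. A higher conjectured action then strengthens the incentive to take it. If $v_z$ exceeds the curvature $\kappa$ of the cost, several actions can be self-enforcing. The monotone case of \cite{FS} has $v_z\le0$, but this sign can be lost with several types. We therefore look for a bound $v_z\le\eta(z)<\kappa$.

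\section{Continuous time formulation}\label{sec:cont}
Let $(\Omega,\F,(\F_t),\P)$ satisfy the usual conditions and carry a $d$-dimensional $(\F_t)$-Brownian motion $X$. The filtration may be larger than the augmented filtration $(\F^X_t)$ of $X$, which allows public randomization. For a bounded progressive process $n$, put
\[
\Lambda^n_t=\exp\Big(\int_0^tn_s\cdot dX_s-\frac12\int_0^t|n_s|^2ds\Big).
\]
We write $\P^n$ and $\E^n$ for the measure with density $\Lambda^n_T$ on $\F_T$, and use it only on finite horizons.

Let $A\subset\R^d$ be compact and convex, let $A_0\subset\R^d$ be compact, and let $D$ be the diameter of $A\cup A_0$. We write $\mathcal P(S)$ for the probability measures on $S$, $\dd$ for the Wasserstein-$1$ distance, and $\delta_a$ for a point mass. Throughout this section $g:A\times\mathcal P(A\cup A_0)\to\R$ is Lipschitz, with supremum norm $\|g\|$. We assume that there are constants $0\le\gamma<\kappa$ such that $g(a,\rho)+\frac\kappa2|a|^2$ is concave in $a$ and
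\[
|g(a,\rho)-g(a',\rho)-g(a,\rho')+g(a',\rho')|\le\gamma|a-a'|\,\dd(\rho,\rho').
\]
These assumptions make the static equilibrium unique.

The commitment strategies $a^\theta$ are $A_0$-valued, $(\F^X_t)$-progressive and jointly measurable in $\theta$. They are \emph{stationary} if $a^\theta\equiv\theta\in A_0$. Put $N_t=\int\Lambda^{a^\theta}_t\pi(d\theta)$. Let $\mu_t$ be the law of $a^\theta_t$ under $N_t^{-1}\Lambda_t^{a^\theta}\pi(d\theta)$, and let $m_t$ be its mean. The stochastic Fubini theorem gives $N=\Lambda^m$.

A \emph{strategy} is an $A$-valued progressive process. If the small players conjecture the strategy $a$, then by Bayes' rule the log-odds of the normal type is $z_t=\log\big(p\Lambda^a_t/((1-p)N_t)\big)$. Thus $z_0=\log\frac p{1-p}$ and
\begin{align}\label{eq:z}
dz_t=(a_t-m_t)\cdot dX_t-\tfrac12(|a_t|^2-|m_t|^2)\,dt .
\end{align}
With $\phi(z)=e^z/(1+e^z)$, the forecast is $\rho_t=\rho(\mu_t,z_t,a_t)$, where
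\[
\rho(\mu,z,a)=\phi(z)\delta_a+(1-\phi(z))\mu .
\]

\begin{definition}[Equilibrium]
A strategy $a$, with forecast $(\rho_t)$, is an equilibrium if it maximizes
\[
\mathcal J(a';a)=\E\Big[\int_0^\infty e^{-rt}\Lambda^{a'}_tg(a'_t,\rho_t)\,dt\Big]
\]
over all strategies $a'$. Strategies that agree $dt\otimes d\P$-a.e.\ are identified.
\end{definition}

Put $H(\rho,\beta)=\max_{a\in A}\{g(a,\rho)+\beta\cdot a\}$. The next result is the usual recursive description; cf.\ \cite{FS}.

\begin{proposition}\label{prop:rec}
A strategy $a$ is an equilibrium if and only if there are a bounded process $W$, a process $\beta$, and a martingale $M$ with $[M,X]=0$ such that
\begin{align}\label{eq:W}
dW_t=\big(rW_t-g(a_t,\rho_t)-\beta_t\cdot a_t\big)dt+\beta_t\cdot dX_t+dM_t
\end{align}
and $a_t$ attains $H(\rho_t,\beta_t)$ a.e. In this case $|W|\le\|g\|/r$, the payoff is $\E W_0$, and the martingale terms are square integrable on finite horizons.
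\end{proposition}
\begin{proof}
For any strategy $a$, the continuation value of the normal type is bounded by $\|g\|/r$. By the Kunita--Watanabe decomposition under $\P^a$, it satisfies \eqref{eq:W}. Since $[M,X]=0$, the process $M$ is a local martingale under every $\P^n$.

For any bounded solution of \eqref{eq:W}, It\^o's formula for $W^2$ gives $\E^n[\int_0^T|\beta_t|^2dt+[M]_T]<\infty$. Integration by parts then yields
\[
\mathcal J(a';a)=\E W_0+\lim_{T\to\infty}\E^{a'}\int_0^Te^{-rt}\big(g(a'_t,\rho_t)-g(a_t,\rho_t)+\beta_t\cdot(a'_t-a_t)\big)dt .
\]
So $a$ is optimal if it attains the maximum a.e. Taking $a'$ to be the maximizer proves the converse. The same computation from time $t$ identifies $W_t$ with the continuation value.
\end{proof}

\subsection{Searching for a monotone system}
If $a$ attains $H(\rho,\beta)$ and $a'$ attains $H(\rho',\beta')$, then adding the two strong concavity inequalities gives
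\begin{align}\label{eq:conc}
(\beta'-\beta)\cdot(a'-a)\ge\kappa|a'-a|^2-\gamma|a'-a|\,\dd(\rho,\rho').
\end{align}
We also have
\begin{align}\label{eq:rho}
\dd\big(\rho(\mu,z,a),\rho(\mu,z',a')\big)\le|a'-a|+\tfrac D4|z'-z| .
\end{align}

Fix $\mu\in\mathcal P(A_0)$ with mean $m$, and fix $z\in\R$, $\zeta\in\R^d$ and $s<\kappa-\gamma$. There is exactly one $a\in A$ such that
\begin{align}\label{eq:static}
a\ \text{ maximizes }\ a'\mapsto g(a',\rho)+\zeta\cdot a'+\tfrac s2|a'-m|^2,\quad\text{where }\rho=\rho(\mu,z,a).
\end{align}
Indeed, by \eqref{eq:rho} and by \eqref{eq:conc} with $\kappa-s$ in place of $\kappa$, the best reply is a contraction with constant $\gamma/(\kappa-s)$. Comparing first order conditions, \eqref{eq:static} holds if and only if $a$ attains $H(\rho,\beta)$ for $\beta=\zeta+s(a-m)$.

A \emph{slope function} is a function $\eta\in C^2(\R)$ with bounded derivatives such that $\eta\ge0$ and $\kappa_0:=\kappa-\gamma-\sup\eta>0$. Put $\chi(z)=\int_0^z\eta$. Let $a=\hat a(\mu,z,\zeta)$ solve \eqref{eq:static} with $s=\eta(z)$, and let $\rho$ and $\beta$ be as above. Define
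\begin{align}
\D(\mu,z,\zeta)&=r\chi(z)-\max_{a'\in A}\Big\{g(a',\rho)+\zeta\cdot a'+\tfrac{\eta(z)}2|a'-m|^2\Big\}-\tfrac{\eta'(z)}2|a-m|^2\label{eq:D1}\\
&=r\chi(z)-H(\rho,\beta)+\tfrac{\eta(z)}2(|a|^2-|m|^2)-\tfrac{\eta'(z)}2|a-m|^2 .\label{eq:D2}
\end{align}
Substitute $Y=W-\chi(z)$ and $\zeta=\beta-\eta(z)(a-m)$ in Proposition \ref{prop:rec}. By It\^o's formula and \eqref{eq:D2}, equilibria correspond to the solutions of
\begin{align}\label{eq:sys}
\begin{split}
dz_t&=(a_t-m_t)\cdot dX_t-\tfrac12(|a_t|^2-|m_t|^2)\,dt,\qquad a_t=\hat a(\mu_t,z_t,\zeta_t),\\
dY_t&=\big(rY_t+\D(\mu_t,z_t,\zeta_t)\big)dt+\zeta_t\cdot dX_t+dM_t
\end{split}
\end{align}
that start at $z_0$ and for which $Y+\chi(z)$ is bounded. By a solution we always mean one that is square integrable on finite horizons and has $[M,X]=0$.

\subsection{Equilibrium existence and uniqueness}
Our condition involves only the static problem \eqref{eq:static}:
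\begin{equation}\label{M}\tag{M}
\parbox{0.8\textwidth}{There is a slope function for which $z\mapsto\D(\mu,z,\zeta)$ is nondecreasing, for all $\mu\in\mathcal P(A_0)$ and $\zeta\in\R^d$.}
\end{equation}

\begin{theorem}[Existence and uniqueness]\label{thm:main}
Suppose \eqref{M} holds. Then, for every $p\in(0,1)$ and every family of commitment types, there is exactly one equilibrium, and it is $(\F^X_t)$-progressive. If the types are stationary, it is Markov: there is a function $\mathfrak a$, independent of the prior, such that $a_t=\mathfrak a(\phi(z_t),\mu_t)$ a.s.\ for a.e.\ $t$.
\end{theorem}

\begin{theorem}[Conditions on the primitives]\label{thm:prim}
Condition \eqref{M} holds in each of the following cases.
\begin{enumerate}
\item[(a)] The function $g$ is $\lambda$-Lipschitz in $\rho$, and $r\ge\lambda D(\kappa+\gamma)/(2(\kappa-\gamma)^2)$.
\item[(b)] We have $g(a,\rho)=F(\rho)-c(a)$, and $F(\rho(\mu,z,a))$ is nonincreasing in $z$ for all $a\in A$ and $\mu\in\mathcal P(A_0)$.
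\item[(c)] We have $g(a,\rho)=F(\bar\rho)-\frac\kappa2|a|^2$, where $\bar\rho$ is the mean of $\rho$ and $F$ is $\lambda$-Lipschitz with $\lambda>0$. Moreover, $A$ contains all points within distance
\[
\ell=\frac{512\lambda}{\kappa}\max\Big\{1,\frac{\lambda^2}{r\kappa^2}\Big\}
\]
of the convex hull of $A_0$. If $d=1$ and $F$ is nondecreasing, it suffices that $\min A\le\min A_0$ and $\max A\ge\max A_0+\ell$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:prim} is in Appendix \ref{app:prim}. Cases (b) and (c) allow every discount rate. Case (c) needs no monotonicity of $F$, and the types need not be distinguishable from each other or from the static equilibrium action.

Some condition on the types taken together is necessary, as the next result shows. It is proved in Appendix \ref{app:ex}.

\begin{proposition}\label{prop:ex}
There is a game with $d=1$, $\gamma=0$ and two stationary commitment types whose equilibrium payoffs contain a nondegenerate interval. With either type alone, the game satisfies conditions (FS1)--(FS2) of Section \ref{sec:FS}.
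\end{proposition}

\begin{remark}
Our results for several types assume a strongly concave reward and a drift that does not depend on the small players. We do not characterize the set of equilibrium payoffs when \eqref{M} fails.
\end{remark}

\subsection{The proof of Theorem \ref{thm:main}}

\subsubsection{Observations regarding the static problem}
Fix $\mu$ and two points $(z,\zeta)$ and $(z',\zeta')$, with actions $a$ and $a'$. Write
\[
x=z'-z,\quad\tilde\zeta=\zeta'-\zeta,\quad\tilde a=a'-a,\quad\tilde h=\tfrac12(|a'|^2-|a|^2),\quad\tilde\D=\D(\mu,z',\zeta')-\D(\mu,z,\zeta).
\]
There is a constant $L$, independent of $\mu$ and of the two points, such that
\begin{align}\label{eq:L}
\tilde\zeta\cdot\tilde a\ge\kappa_0|\tilde a|^2-L|x||\tilde a|,\qquad|\tilde\D|\le L(|x|+|\tilde\zeta|),\qquad|\tilde h|\le L|\tilde a| .
\end{align}
The first inequality follows from \eqref{eq:conc}, \eqref{eq:rho} and $\beta'-\beta=\tilde\zeta+\eta(z')\tilde a+(\eta(z')-\eta(z))(a-m)$. It shows that $\hat a$ is Lipschitz in $(z,\zeta)$, and the second then follows from \eqref{eq:D1}. The third holds because $A$ is bounded. We fix
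\[
K=\max\{\kappa,(L+2L^2)/r\}.
\]

\begin{lemma}\label{lem:point}
For every $\eps>0$ there are a constant $K_\eps$ and a function $\psi\in C^2(\R)$, with bounded derivatives and $\psi(0)=0$, such that $Kx^--\eps\le\psi(x)\le Kx^-$ and the following holds. For every $\mu$ and every two points, the quantities
\[
\mathfrak v=\tilde\zeta-\psi'(x)\tilde a,\qquad\mathfrak b=r\psi(x)+\tilde\D+\psi'(x)\tilde h-\tfrac12\psi''(x)|\tilde a|^2
\]
satisfy $\mathfrak b\ge-\eps-K_\eps|\mathfrak v|$.
\end{lemma}
\begin{proof}
For $\delta>0$, take $\psi$ with $\psi=0$ on $[0,\infty)$, $\psi'=-K$ on $(-\infty,-\delta]$, and $0\le\psi''\le2K/\delta$. Then $K(x^--\delta)\le\psi(x)\le Kx^-$.

If $x\ge0$, then $\mathfrak v=\tilde\zeta$, and \eqref{M} gives $\mathfrak b=\tilde\D\ge-L|\mathfrak v|$.

Let $x<0$ and put $s=-\psi'(x)\ge0$. Taking the inner product of $\mathfrak v$ with $\tilde a$ and using \eqref{eq:L}, we get
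\begin{align}\label{eq:tan}
(\kappa_0+s)|\tilde a|\le|\mathfrak v|+L|x|,\qquad\text{and so}\qquad|\tilde\zeta|\le2|\mathfrak v|+L|x| .
\end{align}
Hence $|\tilde\D|+s|\tilde h|\le(L+2L^2)|x|+3L|\mathfrak v|$. By the choice of $K$,
\[
\mathfrak b\ge-rK\delta-3L|\mathfrak v|-\tfrac K\delta|\tilde a|^2\,1_{\{|x|\le\delta\}} .
\]
Suppose $|x|\le\delta$. If $|\mathfrak v|\le\delta$, then \eqref{eq:tan} gives $|\tilde a|^2\le(1+L)^2\delta^2/\kappa_0^2$. Otherwise $|\tilde a|^2\le D^2|\mathfrak v|/\delta$. Thus $\mathfrak b\ge-C\delta-C_\delta|\mathfrak v|$, with $C$ independent of $\delta$. Now take $\delta$ small.
\end{proof}

\subsubsection{Observations regarding Equation \eqref{eq:sys}}
For two solutions of \eqref{eq:sys} we keep the notation above and put $y=Y'-Y$ and $\tilde M=M'-M$. Then
\begin{align}\label{eq:diff}
dx=\tilde a\cdot dX-\tilde h\,dt,\qquad dy=(ry+\tilde\D)\,dt+\tilde\zeta\cdot dX+d\tilde M .
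\end{align}

\begin{lemma}[Comparison]\label{lem:comp}
Consider two solutions on $[t_0,T]$ and a constant $\xi\ge0$. If $y_T\le Kx_T^-+\xi$, then $y_t\le Kx_t^-+\xi e^{-r(T-t)}$ for all $t\in[t_0,T]$.
\end{lemma}
\begin{proof}
Take $\psi$ from Lemma \ref{lem:point} and put $\Phi=y-\psi(x)$. By It\^o's formula,
\[
d\Phi=(r\Phi+\mathfrak b)\,dt+\mathfrak v\cdot dX+d\tilde M .
\]
Let $n=K_\eps\mathfrak v/|\mathfrak v|$, with $0/0=0$. Under $\P^n$ the drift of $\Phi$ is $r\Phi+\mathfrak b+K_\eps|\mathfrak v|\ge r\Phi-\eps$. The remaining terms are true martingales, by the Burkholder--Davis--Gundy inequality and since $\Lambda^n_T\in L^2(\P)$. As $\Phi_T\le\xi+\eps$, we obtain
\[
y_t-Kx_t^-\le\Phi_t\le e^{-r(T-t)}(\xi+\eps)+\eps/r .
\]
Let $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:energy}
Consider two solutions on $[0,S]$ with $x_0=0$ and $-Kx^+-\xi\le y\le Kx^-+\xi$, for a constant $\xi\ge0$. Then
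\[
\E\Big[\sup_{t\le S}(x_t^2+y_t^2)+\int_0^S(|\tilde a_t|^2+|\tilde\zeta_t|^2)\,dt\Big]\le C_S\,\xi^2 ,
\]
where $C_S$ does not depend on the solutions.
\end{lemma}
\begin{proof}
Put $\Xi=xy+y^2/K$, so that $\Xi_0\ge0$. The process $y$ is within $\xi$ of $-kx$ for some $k\in[0,K]$. Since $-k+k^2/K\le0$, we have $\Xi\le3\xi|x|+\xi^2/K$.

By \eqref{eq:diff}, apart from a martingale and the increasing term $[\tilde M]/K$, the process $\Xi$ has drift
\[
(x+2y/K)(ry+\tilde\D)-y\tilde h+\tilde a\cdot\tilde\zeta+|\tilde\zeta|^2/K\ \ge\ \tfrac{\kappa_0}2|\tilde a|^2+\tfrac1{2K}|\tilde\zeta|^2-C(x^2+\xi^2).
\]
Here we used \eqref{eq:L}, $|y|\le K|x|+\xi$ and Young's inequality. Hence $I(t)=\E\int_0^t(|\tilde a|^2+|\tilde\zeta|^2)\,ds$ satisfies
\[
I(t)\le C\Big(\xi\,\E|x_t|+\xi^2+\int_0^t\E x_s^2\,ds\Big).
\]
By \eqref{eq:diff} we also have $\E\sup_{s\le t}x_s^2\le CI(t)$. Young's inequality and Gronwall's lemma give $I(S)\le C\xi^2$, and the claim follows.
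\end{proof}

\subsubsection{The proof}
We use the following local existence result; see \cite[Theorem 8.2.1]{Zhang}, or \cite[Theorem 1]{FI} and its proof. Consider a forward-backward equation in the Brownian filtration whose random coefficients and terminal function are uniformly Lipschitz and bounded at the origin. Suppose that the Lipschitz constant of the terminal function, times that of the forward volatility with respect to the backward volatility, is less than one. Then a square integrable solution exists for every square integrable initial value, on every interval whose length is below a threshold that depends only on the Lipschitz constants.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\xi_0=2\|g\|/r$. Suppose two solutions have $|Y+\chi(z)|\le\|g\|/r$ at time $T$. Since $0\le\chi'\le K$, we have $-Kx_T^+-\xi_0\le y_T\le Kx_T^-+\xi_0$. If both start at $z_0$, then Lemma \ref{lem:comp}, applied in both orders, shows that
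\begin{align}\label{eq:use}
\text{Lemma \ref{lem:energy} applies on $[0,S]$ with $\xi=\xi_0e^{-r(T-S)}$, for every $S\le T$.}
\end{align}

\textbf{Uniqueness}. For two equilibria, let $T\to\infty$ in \eqref{eq:use}. This gives $\tilde a=0$ a.e.

\textbf{Existence on a finite horizon}. We work in $(\F^X_t)$ with $M=0$, and solve \eqref{eq:sys} with $Y_T=-\chi(z_T)$. Call an $\F^X_t$-measurable random function $k$ of $z$ \emph{regular} if it is nonincreasing and $K$-Lipschitz, and $|k+\chi|\le\|g\|/r$. The function $-\chi$ is regular.

Let $k$ be regular at time $t_1$, and impose $Y_{t_1}=k(z_{t_1})$. Change the unknowns to
\[
w=Y+\tfrac K2z,\qquad\hat\zeta=\zeta+\tfrac K2(a-m),
\]
so that $\hat\zeta$ is the volatility of $w$. The new terminal function is $K/2$-Lipschitz. The action now solves \eqref{eq:static} with $\hat\zeta$ in place of $\zeta$ and with $s=\eta(z)-K/2$. As in \eqref{eq:tan}, it is Lipschitz in $z$, and Lipschitz in $\hat\zeta$ with constant $1/(\kappa_0+K/2)$. All coefficients are therefore Lipschitz, and the relevant product is less than one. So a solution exists on $[t_0,t_1]$ for every square integrable initial value, if $t_1-t_0$ is below a threshold that does not depend on $k$.

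For rational $\bar z$, let $k_0(\bar z)$ be the value $Y_{t_0}$ of the solution that starts at $\bar z$. By Lemma \ref{lem:comp} with $\xi=0$, the function $k_0$ is nonincreasing and $K$-Lipschitz, so it extends to $\R$. The same lemma gives $Y_{t_0}=k_0(z_{t_0})$ for random initial values. Since $Y+\chi(z)$ solves \eqref{eq:W}, taking expectations under $\P^a$ shows that $|Y+\chi(z)|\le\|g\|/r$ on $[t_0,t_1]$. Thus $k_0$ is regular.

After finitely many such steps we reach time $0$. Solving forwards from $z_0$ and pasting gives a solution on $[0,T]$ with $|Y+\chi(z)|\le\|g\|/r$.

\textbf{Existence}. By \eqref{eq:use}, these solutions form a Cauchy family on every $[0,S]$ as $T\to\infty$. The coefficients are Lipschitz, so the limit solves \eqref{eq:sys}, and $Y+\chi(z)$ is bounded. The limit is also a solution in $(\F_t)$. By Proposition \ref{prop:rec} it defines an equilibrium.

\textbf{Markov property}. Let the types be stationary, and write $a^{p,\pi}$ for the equilibrium as a functional of $X$. Conditionally on $\F^X_t$, the continuation of the solution solves \eqref{eq:sys} for the prior $(\phi(z_t),\mu_t)$ and the Brownian motion $X_{t+\cdot}-X_t$. By uniqueness, the continuation strategy is $a^{\phi(z_t),\mu_t}$. Define, coordinatewise, $\mathfrak a(p,\pi)=\limsup_{j\to\infty} j\,\E\int_0^{1/j}a^{p,\pi}_s\,ds$. Then
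\[
\mathfrak a(\phi(z_t),\mu_t)=\limsup_{j\to\infty}\E\Big[j\int_t^{t+1/j}a_s\,ds\,\Big|\,\F^X_t\Big]=a_t
\]
a.s.\ for a.e.\ $t$, by Lebesgue's differentiation theorem and dominated convergence.
\end{proof}

\section{Discrete time formulation}\label{sec:disc}
The players now act at the dates $t_k=k\Delta$, each preceded by a public lottery. The long-run player chooses $a\in A$, and the small players choose a public aggregate response $b$. They then observe a signal increment with law $N(\Delta\nu(a,b),\Delta I)$. The normal type receives $\sum_k\Delta e^{-rt_k}g(a_k,b_k)$. We treat two settings together. In both, $\phi$ denotes the probability of the normal type and $\alpha\in\mathcal P(A)$ her conjectured mixed action.

\begin{itemize}
\item[(I)] \emph{The model of \cite{FS}.} There is one commitment action $a^c\in A$. The action sets $A$ and $B$ are compact subsets of Euclidean spaces, and $b\in\mathcal P(B)$. The functions $g$ and $\nu$, and the reward $f(a,b',b)$ of a small player who chooses $b'$, are Lipschitz as in \cite{FS}. The drift $\nu$ is normalized by the volatility, which is invertible and depends only on $b$. We call $b$ a response if it is carried by the maximizers of $\phi\int f(a,\cdot,b)\,\alpha(da)+(1-\phi)f(a^c,\cdot,b)$.

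\item[(II)] \emph{The model of Section \ref{sec:cont} with stationary types.} Here $\nu(a,b)=a$. The response is the forecast $b=\phi\alpha+(1-\phi)\mu$, where $\mu$ is the posterior over commitment types.
\end{itemize}

\begin{definition}[Equilibrium in discrete time]
An equilibrium consists of a strategy of the normal type and of functions $b_k$ of the public history. The strategy may be mixed and may depend on her own past actions. It must be optimal given $(b_k)$. Each $b_k$ must be a response to the Bayesian posterior and to $\alpha_k$, the conditional law of her action given the public history. The equilibrium is \emph{pure} if every $\alpha_k$ is a point mass.
\end{definition}

Equilibria exist for every $\Delta$, possibly in mixed strategies; see Appendix \ref{app:exist}.

\subsection{Observations regarding one period}
Fix an equilibrium for each $\Delta$ in a sequence that tends to zero. We realize the signals as increments of the Brownian motion $X$ under $\P$. The filtration is generated by $X$ and the lotteries drawn so far. We identify a sequence such as $(b_k)$ with the step process that equals $b_k$ on $[t_k,t_{k+1})$. A family of processes indexed by $\Delta$ is \emph{negligible} if it tends to zero in $L^2([0,T]\times\Omega)$ for every $T$. We write $g(\alpha,b)$ and $\nu(\alpha,b)$ for averages over $\alpha$, and put
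\[
H(b,\beta)=\max_{a\in A}\{g(a,b)+\beta\cdot\nu(a,b)\},\qquad\mathcal R(\alpha,b,\beta)=H(b,\beta)-g(\alpha,b)-\beta\cdot\nu(\alpha,b)\ge0 .
\]

For $t\in[t_k,t_{k+1})$, let $\hat\nu_t$ be the mean of $\nu=\nu(a,b_k)$ under the probability measure proportional to
\[
\exp\big(\nu\cdot(X_t-X_{t_k})-\tfrac12|\nu|^2(t-t_k)\big)\,\alpha_k(da).
\]
Let $m_t=\nu(a^c,b_k)$ in setting (I), and let $m_t$ and $\mu_t$ be as in Section \ref{sec:cont} in setting (II). Define $z$ by \eqref{eq:z} with $\hat\nu$ in place of $a$. By Bayes' rule, $z_{t_k}$ is the log-odds of the normal type in period $k$.

The derivative of an average with respect to an exponential tilt is a covariance, and these covariances are bounded. Hence $\hat\nu_t-\nu(\alpha_k,b_k)$ and $\dd(\mu_t,\mu_{t_k})$ are $O(|X_t-X_{t_k}|+\Delta)$. They are therefore negligible, and so is $z_t-z_{t_k}$.

Given $(b_k)$, the normal type faces a control problem whose state is the public history. Its value $W_k$ is bounded uniformly in $k$ and in small $\Delta$. Put $V_{k+1}=e^{-r\Delta}W_{k+1}$, and let a subscript $k$ denote conditioning on $\F_{t_k}$. Then
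\begin{align}\label{eq:DP}
W_k=\max_{a\in A}\big\{\Delta g(a,b_k)+\E_k^{\nu(a,b_k)}V_{k+1}\big\}.
\end{align}
An optimal strategy uses only maximizers, and the signals have full support. So $\alpha_k$ is a.s.\ carried by the maximizers in \eqref{eq:DP}. The equilibrium payoff is $\E W_0$. Define
\[
\beta_k=\Delta^{-1}\E_k\big[V_{k+1}(X_{t_{k+1}}-X_{t_k})\big].
\]

\begin{lemma}\label{lem:disc}
(i) The process $\mathcal R(\alpha,b,\beta)$ is negligible.

(ii) For each $\Delta$, let $d\Gamma=(r\Gamma-G)\,dt+\sigma\cdot dX$, where $\Gamma_0$ is constant and $G,\sigma$ are square integrable on finite horizons. Suppose that $\sigma-\hat\sigma$ is negligible for some adapted step processes $\hat\sigma$. If the processes $\Gamma$ are uniformly bounded below and
\[
H(b,\beta)-G\le\eps+K'|\beta-\sigma|+\text{a negligible term}
\]
for constants $\eps$ and $K'$, then $\limsup_{\Delta\to0}(\E W_0-\Gamma_0)\le\eps/r$. If instead they are uniformly bounded above and $G-H(b,\beta)$ satisfies this bound, then $\limsup_{\Delta\to0}(\Gamma_0-\E W_0)\le\eps/r$.
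\end{lemma}
\begin{proof}
Let $s_k^2$ be the conditional variance of $V_{k+1}$, so that $\Delta|\beta_k|^2\le s_k^2$. For a bounded $\F_{t_k}$-measurable drift $n$, the one-period density equals $1+n\cdot(X_{t_{k+1}}-X_{t_k})$ plus a centered remainder of conditional $L^2$ norm $O(\Delta)$. By the Cauchy--Schwarz inequality,
\begin{align}\label{eq:exp}
\E^n_kV_{k+1}=\E_kV_{k+1}+\Delta\,n\cdot\beta_k+O(\Delta s_k).
\end{align}
Inserting this in \eqref{eq:DP} gives
\begin{align}\label{eq:one}
W_k=\E_kV_{k+1}+\Delta H(b_k,\beta_k)+O(\Delta s_k),\qquad\mathcal R(\alpha_k,b_k,\beta_k)=O(s_k).
\end{align}
In particular, $|W_k-\E_kV_{k+1}|\le C(\Delta+\sqrt\Delta\,s_k)$. Since $W$ is bounded,
\[
s_k^2=\E_kV_{k+1}^2-(\E_kV_{k+1})^2\le\E_kW_{k+1}^2-W_k^2+C(\Delta+\sqrt\Delta\,s_k).
\]
Absorbing the last term and summing yields $\sum_{t_k<T}\E s_k^2\le C_T$. Thus the step process $s$ is negligible, and $\E\int_0^T|\beta_t|^2dt\le C_T$. This proves (i).

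For (ii), let $n=K'(\beta-\hat\sigma)/|\beta-\hat\sigma|$, with $0/0=0$, and round $T$ up to the grid. The densities $\Lambda^n_T$ are bounded in $L^2$, so the integrals of negligible processes have $\P^n$-expectation $o(1)$. Subtract \eqref{eq:one} from \eqref{eq:exp}, multiply by $e^{-rt_k}$ and sum. This gives
\[
\E^n[e^{-rT}W_{T/\Delta}]-\E W_0=\E^n\int_0^Te^{-rt}\big(n\cdot\beta-H(b,\beta)\big)dt+o(1).
\]
We also have $\E^n[e^{-rT}\Gamma_T]-\Gamma_0=\E^n\int_0^Te^{-rt}(n\cdot\sigma-G)\,dt$, and
\[
n\cdot(\beta-\sigma)\ge K'|\beta-\sigma|-2K'|\sigma-\hat\sigma| .
\]
Therefore
\[
\E W_0-\Gamma_0\le e^{-rT}\E^n[W_{T/\Delta}-\Gamma_T]+\eps/r+o(1)\le Ce^{-rT}+\eps/r+o(1).
\]
Let $\Delta\to0$ and then $T\to\infty$. For the second statement use $-n$.
\end{proof}

\subsection{One commitment type}\label{sec:FS}
In setting (I), let $\Psi(\phi,y)$ be the set of pairs $(a,b)$ such that $b$ is a response to $(\phi,\delta_a)$ and $a$ maximizes
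\[
g(\cdot,b)+y\big(\nu(a^c,b)-\nu(a,b)\big)\cdot\nu(\cdot,b).
\]
In our notation, the conditions of \cite{FS} are as follows.
\begin{itemize}
\item[(FS1)] $\nu(a,b)\ne\nu(a^c,b)$ for all $(a,b)\in\Psi(\phi,0)$ and $\phi\in[0,1]$.
\item[(FS2)] $\Psi$ is single-valued and locally Lipschitz, with $b$ a point mass. This holds either on $[0,1]\times\R$, or on $[0,1]\times[0,\infty)$ with $g(\Psi(\phi,0))$ decreasing in $\phi$.
\end{itemize}
The uniqueness theorem of \cite{FS} states that, under these conditions, the only equilibrium payoff in continuous time is $u(z_0)$. Here $u$ is the bounded $C^2$ solution of their optimality equation, which in log-odds and for unnormalized payoffs reads
\begin{align}\label{eq:opt}
ru=g(a,b)+\tfrac12(u'+u'')\,|\nu(a,b)-\nu(a^c,b)|^2,\qquad(a,b)=\Psi(\phi(z),-u'(z)).
\end{align}
Moreover, $u'\le0$ in the second case of (FS2). As $z\to\pm\infty$, we have $u'\to0$ and $ru\to g(\Psi(\phi(\pm\infty),0))$. By (FS1) and \eqref{eq:opt}, also $u''\to0$. Thus \eqref{eq:opt} extends continuously to $[-\infty,\infty]$.

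\begin{theorem}[Convergence with one type]\label{thm:FS}
Suppose (FS1)--(FS2) hold. Then the payoffs of any sequence of pure equilibria converge to $u(z_0)$ as $\Delta\to0$. Suppose in addition that $A$ is convex, that $\nu$ and $f$ are affine in $a$, and that $g$ is concave in $a$. Then the payoffs of any sequence of equilibria converge to $u(z_0)$.
\end{theorem}
\begin{proof}
Let $\mathcal A$ be the set of point masses in the first case, and $\mathcal P(A)$ in the second. Consider the compact set of $(z,\alpha,b)$ such that $z\in[-\infty,\infty]$, $\alpha\in\mathcal A$, and $b$ is a response to $(\phi(z),\alpha)$. On this set define the continuous functions
\[
e=\nu(\alpha,b)-\nu(a^c,b),\qquad E=g(\alpha,b)+\tfrac12(u'+u'')|e|^2-ru .
\]

We claim that $E=0$ wherever $\mathcal R(\alpha,b,u'e)=0$. For a point mass this is \eqref{eq:opt}, since $\Psi$ is single-valued. In the second case, $\alpha$ is carried by the maximizers of a concave function. Its mean is then also a maximizer, with the same values of $g$, $\nu$ and $f$, so the claim follows from the case of a point mass.

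By compactness, for each $\eps>0$ there is a constant $K_\eps$ such that $|E|\le\eps+K_\eps\mathcal R(\alpha,b,u'e)$. Since $\mathcal R$ is Lipschitz in its last argument,
\begin{align}\label{eq:E}
|E|\le\eps+K_\eps\mathcal R(\alpha,b,\beta)+CK_\eps|\beta-u'e|\qquad\text{for all }\beta\in\R^d .
\end{align}

Take $\Gamma=u(z)$, which is bounded. By It\^o's formula,
\[
\sigma=u'(z)(\hat\nu-m),\qquad G=ru(z)-\tfrac12(u'+u'')(z)\,|\hat\nu-m|^2+\sigma\cdot\hat\nu .
\]
The functions $u$, $u'$ and $u''$ are bounded and uniformly continuous. Replacing $(z_t,\hat\nu_t)$ by $(z_{t_k},\nu(\alpha_k,b_k))$ therefore changes $\sigma$ and $G$ by negligible terms. After this replacement, $\sigma=u'e$ is a step process and
\[
H(b,\beta)-G=\mathcal R(\alpha,b,\beta)+E+(\beta-\sigma)\cdot\nu(\alpha,b).
\]
By \eqref{eq:E} and Lemma \ref{lem:disc}(i), both parts of Lemma \ref{lem:disc}(ii) apply. Hence $\limsup|\E W_0-u(z_0)|\le\eps/r$, and $\eps$ is arbitrary.
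\end{proof}

\subsection{Many commitment types}
\begin{theorem}[Convergence with many types]\label{thm:many}
In setting (II), suppose \eqref{M} holds. Then the payoffs of any sequence of equilibria converge, as $\Delta\to0$, to the payoff of the equilibrium in Theorem \ref{thm:main}.
\end{theorem}
\begin{proof}
\textbf{The actions almost solve the static problem}. Let $a^\circ_t$ solve \eqref{eq:static} at $(\mu_t,z_t,\beta_t)$ with $s=0$, and put $\rho^\circ_t=\rho(\mu_t,z_t,a^\circ_t)$. For $t\in[t_k,t_{k+1})$, let $j_t=\int|a-a^\circ_t|\,\alpha_k(da)$, and let $\check a_k$ attain $H(b_k,\beta_k)$. Strong concavity gives $\frac\kappa2\int|a-\check a_k|^2\alpha_k(da)\le\mathcal R(\alpha_k,b_k,\beta_k)$. With \eqref{eq:conc} we get
\[
j_t\le\sqrt{2\mathcal R/\kappa}+\tfrac\gamma\kappa\,\dd(b_k,\rho^\circ_t),\qquad\dd(b_k,\rho^\circ_t)\le j_t+\tfrac D4|z_t-z_{t_k}|+\dd(\mu_t,\mu_{t_k}).
\]
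Since $\gamma<\kappa$, both $j$ and $\dd(b,\rho^\circ)$ are negligible. Hence so are $\hat\nu-a^\circ$ and $H(b,\beta)-H(\rho^\circ,\beta)$.

\textbf{Upper bound}. Mark the continuous time equilibrium with a star. It is $(\F^X_t)$-progressive and does not depend on $\Delta$. Take $\psi$ from Lemma \ref{lem:point}, and put $x=z-z^*$ and
\[
\Gamma=Y^*+\chi(z)+\psi(x)=W^*+\chi(z)-\chi(z^*)+\psi(x).
\]
Then $\Gamma_0=W^*_0$, and $\Gamma\ge-\|g\|/r-\eps$ because $0\le\chi'\le K$. It\^o's formula gives
\begin{align*}
\sigma={}&\zeta^*+\eta(z)(\hat\nu-m)+\psi'(x)(\hat\nu-a^*),\\
G={}&r\chi(z)+r\psi(x)-\D(\mu,z^*,\zeta^*)+\tfrac{\eta(z)}2(|\hat\nu|^2-|m|^2)-\tfrac{\eta'(z)}2|\hat\nu-m|^2\\
&+\tfrac{\psi'(x)}2(|\hat\nu|^2-|a^*|^2)-\tfrac{\psi''(x)}2|\hat\nu-a^*|^2 .
\end{align*}
The fixed processes $\zeta^*$, $a^*$ and $m$ differ negligibly from their averages over the preceding period. So $\sigma$ differs negligibly from an adapted step process.

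Replacing $\hat\nu$ by $a^\circ$ changes $\sigma$ and $G$ by negligible terms. Now apply Lemma \ref{lem:point} with $(z^*,\zeta^*)$ as the first point and $(z,\beta-\eta(z)(a^\circ-m))$ as the second. The action at the second point is $a^\circ$. By \eqref{eq:D2}, after the replacement we have
\[
\beta-\sigma=\mathfrak v,\qquad G-H(\rho^\circ,\beta)=\mathfrak b .
\]
Thus $H(b,\beta)-G\le\eps+K_\eps|\beta-\sigma|$ up to a negligible term. Lemma \ref{lem:disc} gives $\limsup\E W_0\le W^*_0+\eps/r$.

\textbf{Lower bound}. Take $\Gamma=Y^*+\chi(z)-\psi(z^*-z)$, which is at most $\|g\|/r+\eps$, and exchange the two points. The same computation gives $\sigma-\beta=\mathfrak v$ and $H(\rho^\circ,\beta)-G=\mathfrak b$. The second part of Lemma \ref{lem:disc}(ii) yields $\liminf\E W_0\ge W^*_0-\eps/r$. Finally let $\eps\to0$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:prim}}\label{app:prim}
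Fix $\mu$ and $\zeta$.

\textbf{Case (a)}. Take the constant $\eta=(\kappa-\gamma)/2$. For $z<z'$ we have $|a'-a|\le\frac\gamma{\kappa-\eta}\dd(\rho,\rho')$. With \eqref{eq:rho} this gives $\dd(\rho,\rho')\le\frac D4\frac{\kappa+\gamma}{\kappa-\gamma}(z'-z)$. By \eqref{eq:D1}, the increment of $\D$ is at least $r\eta(z'-z)-\lambda\dd(\rho,\rho')\ge0$.

\textbf{Case (b)}. Take $\eta=0$. The action $\hat a$ does not depend on $z$, so $\D$ equals $-F(\rho(\mu,z,\hat a))$ plus a constant.

\textbf{Case (c)}. Here $\gamma=0$. Write $\phi=\phi(z)$, $q=1-\phi$, $s=\sqrt q$ and $\epsilon=\frac\kappa8\min\{1,r\kappa^2/\lambda^2\}$. Take $\eta=\kappa-R$, where
\[
R=R_1+R_2+R_3,\qquad R_1=\epsilon,\quad R_2=\tfrac\kappa2\phi,\quad R_3=\epsilon(1-s).
\]
Then $\kappa/4\le\eta\le\kappa-\epsilon$, and $\eta$ is a slope function. The logarithmic derivatives $w_i=R_i'/R_i$ are
\[
w_1=0,\qquad w_2=q,\qquad w_3=s(1+s)/2 .
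\]
Their weighted average $w=R'/R$ lies in $[0,s]$. A direct computation shows that $\frac12(R_i'+R_i'')-R_iw_i^2$ is zero for $i=1,2$ and equals $\frac\epsilon8\phi s(1-s)^2$ for $i=3$. Hence
\begin{align}\label{eq:Q}
Q:=\tfrac12(R'+R'')-Rw^2=\tfrac\epsilon8\phi s(1-s)^2+\sum_{i=1}^3R_i(w_i-w)^2 .
\end{align}

Put $e=\hat a-m$, which is Lipschitz in $z$. A dot denotes the derivative in $z$, which exists a.e. The vector $\zeta-\kappa m-Re$ lies in the normal cone of $A$ at $\hat a$. Normal cones are monotone, so $(R'e+R\dot e)\cdot\dot e\le0$, and therefore $|\dot e|\le w|e|$. By \eqref{eq:D1} and the envelope theorem,
\begin{align}\label{eq:Ddot}
\dot\D=r\eta-\dot F+\tfrac12(R'+R'')|e|^2+R'e\cdot\dot e\ \ge\ \tfrac{r\kappa}4-\dot F+Q|e|^2 ,
\end{align}
where $\dot F=\frac d{dz}F(m+\phi e)$ satisfies $|\dot F|\le\lambda\phi|qe+\dot e|$.

Suppose first that $\hat a$ is interior to $A$. Then $Re$ is locally constant, so $\dot e=-we$. Since $\sum_iR_i(w_i-w)=0$, we have $\frac\kappa2\phi(q-w)=-\sum_{i=1,3}R_i(w_i-w)$. Consequently,
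\[
|\dot F|\le\frac{2\lambda}\kappa\sum_{i=1,3}R_i|w_i-w||e|\le Q|e|^2+\frac{\lambda^2}{\kappa^2}(R_1+R_3)\le Q|e|^2+\frac{r\kappa}4 ,
\]
and $\dot\D\ge0$.

Suppose next that $\hat a$ is on the boundary of $A$, so that $|e|\ge\ell=64\lambda/\epsilon$. We claim that $Q\ge\epsilon\phi s/32$. For $s\le1/2$, use the first term in \eqref{eq:Q}. For $s\ge1/2$, the terms $i=1,2$ give
\[
Q\ge\epsilon\phi\big(w^2+(q-w)^2\big)\ge\epsilon\phi q^2/2\ge\epsilon\phi s/16 .
\]
Therefore $|\dot F|\le2\lambda\phi s|e|\le Q|e|^2$, and again $\dot\D\ge0$.

In the one-dimensional variant it remains to consider $\hat a=\min A$. At a.e.\ such $z$ we have $\dot e=0$ and $e\le0$. Then $\dot F\le0$, and \eqref{eq:Ddot} gives $\dot\D\ge0$. Since $\D$ is Lipschitz in $z$, condition \eqref{M} follows. \qed

\section{Proof of Proposition \ref{prop:ex}}\label{app:ex}
Let $A=[0,\bar a]$ with $\bar a\ge3$, and let the types be $1$ and $2$. Put $T_i(a)=(1-|a-i|)^+$ and $f_i=\int T_i\,d\rho$, and define
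\[
g(a,\rho)=f_1+f_2-c_1f_1f_2-c_0a-\tfrac\kappa2a^2 ,
\]
with positive constants chosen below. This is a game of the form in \cite{FS}, in which a small player chooses $b'\in[0,1]^2$ and receives $-\sum_i(b'_i-T_i(a))^2$.

\textbf{One type}. With type $i$ alone and $y\ge0$, the action in $\Psi(\phi,y)$ is the projection of $(yi-c_0)/(\kappa+y)$ on $A$. At $y=0$ it equals $0\ne i$, and the reward is $1-\phi$. So (FS1) and (FS2) hold.

\textbf{Two types}. Give each of the three types probability $1/3$. Let $x_i$ be the log-odds of type $i$ against the normal type, and let $q_i=e^{x_i}/(1+e^{x_1}+e^{x_2})$. If the action $a$ is conjectured and played, then
\[
dx_i=(i-a)\,dZ-\tfrac12(i-a)^2dt,\qquad dZ=dX-a\,dt .
\]
For $a\in\{0,\bar a\}$ we have $f_i=q_i$. The value of always playing $0$ is
\[
v(x)=\E_x\int_0^\infty e^{-rt}(q_1+q_2-c_1q_1q_2)\,dt .
\]
It is smooth with bounded derivatives, and it does not depend on $c_0$, $\kappa$ or $\bar a$. Put $\beta^a=\sum_i(i-a)\partial_iv$ and
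\[
S=-(\partial_1+\partial_2)v(0)=\E_0\int_0^\infty e^{-rt}(1-q_1-q_2)(2c_1q_1q_2-q_1-q_2)\,dt .
\]
Choose, in this order, $c_1$ such that $S>0$, then $\kappa=S/2$, then $c_0>\sup|\beta^0|$, and finally $\bar a$ such that
\begin{align}\label{eq:strict}
\beta^{\bar a}(0)=\beta^0(0)+\bar aS>c_0+\kappa\bar a .
\end{align}
Since $\beta^0<c_0$, always playing $0$ is an equilibrium for every prior, by Proposition \ref{prop:rec}.

Now let $Z_t=X_t-\bar at$ and $\tau=\eps\wedge\inf\{t:|Z_t|=\eps\}$. Consider the strategy that plays $\bar a$ before $\tau$ and $0$ afterwards. Before $\tau$, the state $x$ is an affine function of $(t,Z)$. Let $\mathcal L$ be its generator, and define the smooth bounded function
\[
j(t,Z)=(q_1+q_2-c_1q_1q_2+\mathcal Lv-rv)(x)-c_0\bar a-\tfrac\kappa2\bar a^2 .
\]
By It\^o's formula, the continuation value before $\tau$ is $v(x_t)+U(t,Z_t)$, where
\[
U_t+\tfrac12U_{ZZ}-rU+j=0\quad\text{on }[0,\eps)\times(-\eps,\eps),
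\]
with zero terminal and lateral values. Extend $j$ to the line by odd reflections. The heat kernel formula then gives $|U_Z|\le2\|j\|\sqrt\eps$.

For small $\eps$, it follows from \eqref{eq:strict} that the volatility $\beta^{\bar a}(x_t)+U_Z(t,Z_t)$ exceeds $c_0+\kappa\bar a$ before $\tau$. So $\bar a$ is optimal there, and the strategy is an equilibrium. Its payoff is $v(0)+\E\int_0^\tau e^{-rt}j\,dt$, with $Z$ a Brownian motion. After a small increase of $c_0$, if needed, we have $j(0,0)\ne0$. The last term is then nonzero for small $\eps$, continuous in $\eps$, and tends to zero. The equilibrium payoffs therefore contain an interval. \qed

\section{Existence of equilibria in discrete time}\label{app:exist}
We use the self-generation method of \cite{APS}. Fix $\Delta$. The posterior $s=(\phi,\mu)$ ranges over a compact set, and its update $s'(s,\alpha,b,x)$ after the signal increment $x$ is continuous. Let $\bar W=\Delta\|g\|/(1-e^{-r\Delta})$. Give the ball $\{|w|\le\bar W\}$ of $L^\infty(\R^d)$ the weak$^*$ topology. Then
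\[
V(a,b,w)=\Delta g(a,b)+e^{-r\Delta}\int w\,dN(\Delta\nu(a,b),\Delta I)
\]
is continuous.

Let $\mathcal E$ be a correspondence with closed graph whose values are nonempty subintervals of $[-\bar W,\bar W]$. Call $(\alpha,b,w)$ admissible at $s$ if
\begin{itemize}
\item $\alpha$ is carried by the maximizers of $V(\cdot,b,w)$;
\item $b$ is a response to $s$ and $\alpha$;
\item $w(x)\in\mathcal E(s'(s,\alpha,b,x))$ for a.e.\ $x$.
\end{itemize}
Each requirement defines a correspondence with nonempty convex values and closed graph. For the third, this follows from Fatou's lemma and the semicontinuity of the endpoints of $\mathcal E$. The Kakutani--Fan--Glicksberg theorem gives an admissible triple.

Let $\mathcal T\mathcal E(s)$ be the convex hull of the values $\max_aV(a,b,w)$ of admissible triples. This is a correspondence of the same kind as $\mathcal E$. Starting from the constant $[-\bar W,\bar W]$, the iterates of $\mathcal T$ decrease to a limit $\mathcal E_\infty$ with nonempty values. By compactness, $\mathcal E_\infty\subset\mathcal T\mathcal E_\infty$.

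For each point in the graph of $\mathcal E_\infty$, select measurably two admissible triples and a lottery between them that deliver the given value. Using these selections period by period defines an equilibrium, by the one-shot deviation principle. \qed

\begin{thebibliography}{99}
\bibitem{APS} D.~Abreu, D.~Pearce and E.~Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica}, 58, 1990.
\bibitem{BL} A.~Bodnariu and K.~Lindensj\"o. A controller-stopper-game with hidden controller type. arXiv:2307.01623, 2023.
\bibitem{Bohren} J.~A. Bohren. Persistence in a dynamic moral hazard game. \emph{Theoretical Economics}, 19, 2024.
\bibitem{CIL} M.~G. Crandall, H.~Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.}, 27, 1992.
\bibitem{DK} F.~Dilm\'e and A.~Kolb. Entry deterrence with public signals: revisiting the chain-store paradox. arXiv:2611.26452, 2026.
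\bibitem{EGMSW} M.~Ekmekci, L.~Gorno, L.~Maestri, J.~Sun and D.~Wei. Learning from manipulable signals. \emph{American Economic Review}, 112, 2022.
\bibitem{EK} E.~Ekstr\"om and I.~Karatzas. A sequential estimation problem with control and discretionary stopping. \emph{Probab. Uncertain. Quant. Risk}, 7, 2022.
\bibitem{Faingold} E.~Faingold. Reputation and the flow of information in repeated games. \emph{Econometrica}, 88, 2020.
\bibitem{FS} E.~Faingold and Y.~Sannikov. Reputation in continuous-time games. \emph{Econometrica}, 79(3):773--876, 2011.
\bibitem{FI} A.~Fromm and P.~Imkeller. Existence, uniqueness and regularity of decoupling fields to multidimensional fully coupled FBSDEs. arXiv:1310.0499, 2013.
\bibitem{FL92} D.~Fudenberg and D.~K. Levine. Maintaining a reputation when strategies are imperfectly observed. \emph{Review of Economic Studies}, 59, 1992.
\bibitem{FL07} D.~Fudenberg and D.~K. Levine. Continuous time limits of repeated games with imperfect public monitoring. \emph{Review of Economic Dynamics}, 10, 2007.
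\bibitem{HP} Y.~Hu and S.~Peng. Solution of forward-backward stochastic differential equations. \emph{Probab. Theory Related Fields}, 103, 1995.
\bibitem{MWZZ} J.~Ma, Z.~Wu, D.~Zhang and J.~Zhang. On well-posedness of forward-backward SDEs: a unified approach. \emph{Ann. Appl. Probab.}, 25(4):2168--2214, 2015.
\bibitem{QZ} B.~Qiao and J.~Zhang. A new approach for the continuous time Kyle-Back strategic insider equilibrium problem. arXiv:2506.12281, 2025.
\bibitem{SS} Y.~Sannikov and A.~Skrzypacz. The role of information in repeated games with frequent actions. \emph{Econometrica}, 78, 2010.
\bibitem{Zhang} J.~Zhang. \emph{Backward Stochastic Differential Equations: From Linear to Fully Nonlinear Theory}. Springer, 2017.
\end{thebibliography}

\end{document}
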